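\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[theorem]{Remark}

\title{Affine varieties as quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every affine hypersurface with a rational point, and in particular every such plane curve, is a quantum homogeneous space of a finitely presented pointed Hopf algebra. Over an algebraically closed field, reduced affine parts of projective complete intersections are quantum homogeneous spaces as well. In the other direction, we show that an affine scheme which is a quantum homogeneous space, for any Hopf algebra, is Gorenstein and equidimensional. As an illustration, we prove the conjecture of Brown and Tabiri on the curves $g(x)=f(y)$, and we determine which monomial space curves are quantum homogeneous spaces.
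\end{abstract}

\maketitle

\section{Introduction}

The coordinate algebra of an affine homogeneous space $G/K$ is a coideal subalgebra of $\mathcal O(G)$, over which $\mathcal O(G)$ is faithfully flat. Replacing $\mathcal O(G)$ by an arbitrary Hopf algebra with bijective antipode gives the notion of a quantum homogeneous space. One might expect a commutative quantum homogeneous space to resemble a classical one, and at least to look the same at all of its points. This is not the case: the cusp $y^2=x^3$ is a quantum homogeneous space.

This led Kr\"ahmer and Tabiri \cite{KT} to ask which affine varieties are quantum homogeneous spaces. The first case to decide is that of plane curves, where the following singular examples are known.
\begin{enumerate}
\item The cusp embeds in one of the Hopf algebras of Goodearl and Zhang \cite{GZ}.
\item The nodal cubic is treated in \cite{KT}.
\item Brown and Tabiri \cite{BT} attach a pointed Hopf algebra $A(g,f)$ to a curve $g(x)=f(y)$, and conjecture that the curve is a quantum homogeneous space of it. They prove this when each of $f$ and $g$ has degree at most $5$ or is a power of the variable.
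\end{enumerate}
Concerning obstructions, Skryabin \cite{Sk} proved that a finite-dimensional coideal subalgebra of a weakly finite Hopf algebra is Frobenius, and dualities for quantum homogeneous spaces are obtained in \cite{Kr,LW} under homological assumptions. To the best of our knowledge, the case of general plane curves has remained open, and no obstruction has been given that holds in every dimension and for every ambient Hopf algebra.

In this paper we settle the case of plane curves and provide such an obstruction. Our main result (Theorem \ref{thm:tower} and Corollary \ref{cor:hyper}) is that every hypersurface with a rational point, over any field, is a quantum homogeneous space of a finitely presented pointed Hopf algebra. The hypersurface may be reducible or non-reduced, of any degree and any dimension. Using Hopf algebras that need not be pointed, we also treat reduced affine parts of projective complete intersections (Theorem \ref{thm:ci}). The obstruction (Theorem \ref{thm:gor}) is that a finitely generated commutative quantum homogeneous space is Gorenstein and equidimensional. Over $\mathbb C$, this condition is also sufficient in dimension zero (Theorem \ref{thm:zero}).

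Our strategy comes from the work of Bichon and Nguyen \cite{BN} on braided Hopf algebras, which extends ideas of \cite{GK,BZ}. They turn a module $V$ into a bimodule $V\boxtimes A$, show that this functor preserves free objects and has an exact right adjoint, and so reduce the homological algebra of $A$ to that of the trivial module. We use this passage between modules and bimodules in both directions. Adapted to a coideal subalgebra, the adjunction compares an arbitrary point with the base point, and this gives the obstruction. For the constructions we go backwards: we first build bimodules that are free on both sides, and then recover a Hopf algebra from them.

We stress that the question of \cite{KT} is not answered in full. We do not know whether every equidimensional Gorenstein affine variety is a quantum homogeneous space, and we make no claim that our Hopf algebras are noetherian.

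The paper is laid out in the following way. Section \ref{sec:prelim} collects definitions and two preliminary results. Section \ref{sec:gor} relates modules and bimodules and proves the Gorenstein property. Section \ref{sec:tower} contains the construction for hypersurfaces, and Section \ref{sec:framed} those for complete intersections and finite-dimensional algebras. In Section \ref{sec:ex} we prove the Brown--Tabiri conjecture and discuss monomial curves.

\section{Preliminaries}\label{sec:prelim}

In this section we fix conventions and record two facts for later use. Our references are \cite{Mo} for Hopf algebras and \cite{BH} for commutative algebra. The base field $k$ is arbitrary unless otherwise stated. An \emph{affine algebra} is a nonzero finitely generated commutative $k$-algebra. Hopf algebras are required to have a bijective antipode $S$.

\subsection{Quantum homogeneous spaces}
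A subalgebra $B$ of a Hopf algebra $H$ is a \emph{right coideal subalgebra} if $\Delta(B)\subset B\otimes H$.

\begin{dfn}
An algebra is a \emph{quantum homogeneous space} of $H$ if it is isomorphic to a right coideal subalgebra $B\subset H$ such that $H$ is faithfully flat as a left and as a right $B$-module.
\end{dfn}

The counit restricts to a character of $B$, so the existence of a rational point is necessary. We denote the corresponding $B$-module by $k$.

Conversely, let $B$ be a right $H$-comodule algebra with coaction $\delta$, and let $\chi:B\to k$ be a character. Then
\[\iota_\chi=(\chi\otimes\id)\delta:B\longrightarrow H\]
is a colinear algebra map. Its kernel is a costable ideal and its image is a right coideal subalgebra. Through $\iota_\chi$, the Hopf algebra $H$ is an object of both categories of relative Hopf modules $\MM_B^H$ and ${}_B\MM^H$.

\subsection{Pointed Hopf algebras}
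Call an algebra map $\rho:B\to B\otimes R$, with $R\neq0$, \emph{ergodic} if $\rho(b)\in b\otimes R$ holds only for $b\in k$. An ergodic map is injective. The next result is essentially due to Masuoka \cite{Mas}, and the argument goes back to Radford \cite{Ra}.

\begin{prop}\label{prop:free}
Let $H$ be a pointed Hopf algebra and let $B$ be an $H$-comodule algebra with ergodic coaction. For any character $\chi$ of $B$, the map $\iota_\chi$ is injective and $H$ is free as a left and as a right $B$-module.
\end{prop}

\begin{proof}
Simple comodules are one-dimensional, so the socle of the comodule $B$ is $k1$. Since $\iota_\chi(1)=1$, the map $\iota_\chi$ is injective.

A nonzero object $M$ of $\MM^H_B$ contains a one-dimensional subcomodule $km$. The action $km\otimes B\to M$ is colinear, and it is injective on the socle $km\otimes 1$, hence injective. So $M$ has a subobject that is free of rank one over $B$. By transfinite induction, every object of $\MM_B^H$ is the union of a continuous chain of submodules with free quotients, and is therefore free. For ${}_B\MM^H$, use $B\otimes km$ instead.
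\end{proof}

\subsection{Gorenstein algebras}
An affine algebra $B$ is Gorenstein if and only if, for each maximal ideal $\mm$, we have $\Ext^i_B(B/\mm,B)=0$ for all large $i$. In that case this space is nonzero exactly when $i=\dim B_\mm$. We will need the following standard fact.

\begin{lemma}\label{lem:local}
Let $B$ be an affine algebra with a character, defining a module $k$. Let $Y$ be a $B$-module with $\Tor_i^B(k,Y)=0$ for $i>0$, and let $F\to Y$ be a map from a free module inducing an isomorphism $k\otimes_BF\simeq k\otimes_BY$. Then $\Ext^i_B(k,F)\to\Ext^i_B(k,Y)$ is bijective for all $i$.
\end{lemma}

\begin{proof}
The cone $C$ of $F\to Y$ satisfies $k\otimes^{\mathbf L}_BC=0$. Let $K$ be the Koszul complex on generators of the kernel of the character. Its homology modules are finite sums of copies of $k$, so $K\otimes_BC$ is acyclic. As $K$ is self-dual up to a shift, $\Hom_B(K,C)$ is acyclic too. Hence $\mathbf R\!\Hom_B(k\otimes_BK,C)=0$. The complex $k\otimes_BK$ has zero differential and contains $k$ as a direct summand, so $\mathbf R\!\Hom_B(k,C)=0$.
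\end{proof}

\section{Modules, bimodules and the Gorenstein property}\label{sec:gor}

In this section we establish our obstruction. Throughout, $B$ is a right coideal subalgebra of a Hopf algebra $H$, and we write $\Delta(b)=b_{(1)}\otimes b_{(2)}\in B\otimes H$. We start with the version of \cite[Proposition 3.3 and Corollary 3.4]{BN} suited to this setting; compare also \cite{Kr}.

For a left $B$-module $V$, let $V\boxtimes H$ be $V\otimes H$ with the $B$-$H$-bimodule structure
\[b\cdot(v\otimes h)\cdot h'=b_{(1)}v\otimes b_{(2)}hh'.\]
For a $B$-$H$-bimodule $X$, let $\widetilde X$ be $X$ with the left $B$-action $b\triangleright x=b_{(1)}xS(b_{(2)})$.

\begin{prop}\label{prop:adj}
The functor $X\mapsto\widetilde X$ is right adjoint to $-\boxtimes H$. For any $B$-$H$-bimodule $X$, the Hochschild cohomology of $B$ is given by a natural isomorphism
\[H^*(B,X)\simeq\Ext^*_B(k,\widetilde X).\]
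\end{prop}

\begin{proof}
A bimodule map $V\boxtimes H\to X$ is the same as a linear map $\varphi:V\to X$ with $\varphi(b_{(1)}v)b_{(2)}=b\varphi(v)$. By the antipode axioms, this condition is equivalent to $\varphi(bv)=b_{(1)}\varphi(v)S(b_{(2)})$. This proves the adjunction.

Both functors are exact and $k\boxtimes H=H$, so $\Ext^*_B(k,\widetilde X)\simeq\Ext^*_{{}_B\MM_H}(H,X)$. Applying $-\otimes_BH$ to the bar resolution of $B$ gives a free resolution of the $B$-$H$-bimodule $H$. This identifies the last space with $H^*(B,X)$.
\end{proof}

For a left $B$-module $M$, let $Y(M)$ be the module $\widetilde X$ for the bimodule $X=M\otimes H$, where $B$ acts on the first factor only and $H$ on the second. Explicitly,
\[b\triangleright(m\otimes h)=b_{(1)}m\otimes hS(b_{(2)}).\]
The functor $Y$ is exact. The following untwisting plays the role of \cite[Proposition 5.4]{BN}.

\begin{prop}\label{prop:untwist}
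The functor $Y$ preserves free modules. If $H$ is flat as a right $B$-module, then $k\otimes_BY(M)\simeq H\otimes_BM$ and $\Tor_i^B(k,Y(M))=0$ for $i>0$.
\end{prop}

\begin{proof}
The map $b\otimes h\mapsto b_{(1)}\otimes hS(b_{(2)})$ is $B$-linear from the free module $B\otimes H$ to $Y(B)$. It is bijective, with inverse $b\otimes h\mapsto b_{(1)}\otimes hS^2(b_{(2)})$. Since $Y$ commutes with direct sums, it preserves free modules.

It also follows that $b\otimes h\mapsto hS^2(b)$ induces an isomorphism $k\otimes_BY(B)\simeq H$. Composing with $S^{-2}$, we get an isomorphism under which the endomorphism of $B$ given by right multiplication by $b'$ induces right multiplication by $b'$ on $H$. So if $F_*$ is a free resolution of $M$, then $Y(F_*)$ is a free resolution of $Y(M)$ and $k\otimes_BY(F_*)\simeq H\otimes_BF_*$.
\end{proof}

\begin{theorem}\label{thm:gor}
Let $B$ be an affine algebra that is a quantum homogeneous space of some Hopf algebra $H$. Then $B$ is Gorenstein, and all its maximal ideals have the same height.
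\end{theorem}

\begin{proof}
Let $N$ be a finite-dimensional right $B$-module, so that $\Hom_k(N,H)=N^*\otimes H$ is a $B$-$H$-bimodule. We have isomorphisms, natural in $N$,
\begin{equation}\label{eq:main}
H\otimes_B\Ext^i_B(N,B)\simeq\Ext^i_B(N,H)\simeq H^i(B,N^*\otimes H)\simeq\Ext^i_B(k,Y(N^*)).
\end{equation}
The first holds because $H$ is a flat right $B$-module and $N$ has a resolution by finitely generated free modules. The second is the usual description of $\Ext$ by Hochschild cohomology, and the third is Proposition \ref{prop:adj}.

Let $N'\subset N$ be a submodule. By Proposition \ref{prop:untwist} and Lemma \ref{lem:local}, there is a map $F\to Y(N'^*)$ from a free module that is bijective on $\Ext^*_B(k,-)$. It lifts along the surjection $Y(N^*)\to Y(N'^*)$. Hence
\[\Ext^i_B(k,Y(N^*))\longrightarrow\Ext^i_B(k,Y(N'^*))\]
is surjective. By \eqref{eq:main} and faithful flatness, $\Ext^i_B(N,B)\to\Ext^i_B(N',B)$ is surjective for every $i$. The long exact sequence then shows that $\Ext^i_B(N/N',B)\to\Ext^i_B(N,B)$ is injective for every $i$.

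Now let $\mm$ be a maximal ideal. The modules $B/\mm^j$ are finite-dimensional, so we obtain an injection into local cohomology
\[\Ext^i_B(B/\mm,B)\hookrightarrow\varinjlim_j\Ext^i_B(B/\mm^j,B)=H^i_\mm(B).\]
The right-hand side vanishes for $i>\dim B$ by Grothendieck's theorem. Thus $B$ is Gorenstein.

Finally take $N=B/\mm$. Then $k\otimes_BY(N^*)\simeq H\otimes_BN^*$ is nonzero, so by Lemma \ref{lem:local} the last term of \eqref{eq:main} is a direct sum of at least one copy of $\Ext^i_B(k,B)$. Therefore $\Ext^i_B(B/\mm,B)\ne0$ if and only if $\Ext^i_B(k,B)\neq0$, and the height of $\mm$ does not depend on $\mm$.
\end{proof}

\begin{rmq}
The idea of deducing the Gorenstein property from the exactness of $\Ext^i(-,B)$ on finite-dimensional modules appears, for noetherian PI Hopf algebras, in the work of Wu and Zhang \cite{WZ}.
\end{rmq}

\section{Monic extensions and pointed Hopf algebras}\label{sec:tower}

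In this section we construct quantum homogeneous structures on hypersurfaces. The construction is inductive, and applies to the following class.

\begin{dfn}
A \emph{monic tower} is an algebra $B=B_r$ obtained from $B_0=k$ by steps of the form
\[B_i=B_{i-1}[x_i]\qquad\text{or}\qquad B_i=B_{i-1}[x_i]/(f_i),\]
where $f_i$ is monic in $x_i$ of degree $n_i\geq2$. In the first case we put $n_i=\infty$.
\end{dfn}

The monomials $x^\nu=x_1^{\nu_1}\cdots x_r^{\nu_r}$ with $0\le\nu_i<n_i$ form a basis of $B$.

\begin{theorem}\label{thm:tower}
Let $B$ be a monic tower. There is a finitely presented pointed Hopf algebra $H$ coacting on $B$ such that, for every character $\chi$ of $B$, the map $\iota_\chi:B\to H$ is injective and $H$ is free as a left and as a right $B$-module.
\end{theorem}

\begin{cor}\label{cor:hyper}
Let $f\in k[t_1,\dots,t_m]$ be a nonconstant polynomial having a zero in $k^m$. Then $k[t_1,\dots,t_m]/(f)$ is a quantum homogeneous space of a finitely presented pointed Hopf algebra. In particular this holds for every plane curve with a rational point.
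\end{cor}

\begin{proof}
As in the proof of Noether normalization, a substitution $t_i\mapsto t_i+t_m^{e_i}$, $i<m$, turns $f$ into a scalar multiple of a monic polynomial in $t_m$. The quotient is then a monic tower, and it has a character.
\end{proof}

Over an algebraically closed field every irreducible variety is birational to a hypersurface, so there is no birational obstruction to being a quantum homogeneous space. It remains to prove Theorem \ref{thm:tower}.

\subsection{A cyclic matrix}
The basic bimodule comes from the following identity, a form of the familiar determinantal expression for a difference of two products.

\begin{lemma}\label{lem:cyclic}
Let $C$ be a commutative ring and let $p,q\in C[t]$ be monic of the same degree $n\geq2$. There exist a commutative $C$-algebra $C'$, free of finite rank, an element $\alpha\in C'$, and a matrix $X(t)=t\mathbf a+X_0$, with $\mathbf a$ the cyclic permutation matrix of size $n$ and $X_0\in M_n(C')$, such that:
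\begin{enumerate}
\item $p(X(t))=q(t)I_n$;
\item the upper left entry of $X(t)^i$ is $\alpha^i$ for $0\le i<n$;
\item $1,\alpha,\dots,\alpha^{n-1}$ belong to a basis of $C'$ over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin roots one at a time, starting with a root $\alpha=\alpha_0$ of $p$, until
\[p=\prod_{j\in\mathbb Z/n}(t-\alpha_j),\qquad q=\prod_{j\in\mathbb Z/n}(t-\beta_j).\]
Each step is a free extension with a basis containing $1$, which gives (3). On a basis $(e_j)_{j\in\mathbb Z/n}$ put
\[X(t)e_j=\alpha_je_j+(t-\beta_j)e_{j+1}.\]
Then $(X(t)-\alpha_j)e_j=(t-\beta_j)e_{j+1}$. Applying the commuting factors $X(t)-\alpha_j$, $X(t)-\alpha_{j+1},\dots$ to $e_j$ in this order gives $q(t)e_j$, which is (1). For (2), note that $n$ shifts are needed to return to $e_0$.
\end{proof}

\subsection{Triangular maps}
Let $B$ be a monic tower. An algebra map $\rho:B\to B\otimes R$ is \emph{triangular} if for each $i$ there is an invertible $a_i\in R$ with
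\[\rho(x_i)\in x_i\otimes a_i+B_{i-1}\otimes R.\]
Such a map makes $B\otimes R$ into a $B$-bimodule. It will turn out to come from a module over the Hopf algebra we are looking for.

\begin{prop}\label{prop:ergodic}
Every monic tower admits an ergodic triangular map.
\end{prop}

\begin{proof}
The statement is clear for $k$. Let $\rho:B'\to B'\otimes R$ be ergodic and triangular, hence injective. We extend it over one step.

Suppose $B=B'[x]$. Put $R_1=R[\lambda]$ and extend $\rho$ by $\rho_1(x)=x\otimes1+1\otimes\lambda$, a central element. Let $b=\sum_{j\le m}b_jx^j$ with $b_m\neq0$, and assume $\rho_1(b)=b\otimes\gamma$. The coefficient of $x^m$ gives $\rho(b_m)=b_m\otimes\gamma$, so $\gamma\in R$. If $m>0$, the coefficient of $\lambda^m$ gives $\rho(b_m)=0$, which is impossible. Hence $b\in B'$, and then $b\in k$.

Suppose $B=B'[x]/(f)$ with $f$ monic of degree $n$. Let $C$ be the subring of $B'\otimes R$ generated by $B'\otimes1$ and $\rho(B')$. It is commutative, because $B'\otimes1$ is central. Apply Lemma \ref{lem:cyclic} to $p=\rho(f)$ and $q=f\otimes1$, the maps being applied to the coefficients. If $N$ is the rank of $C'$, the regular representation gives an embedding
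\[C'\subset M_N(C)\subset B'\otimes M_N(R)\]
under which $C$ consists of scalar matrices. Put $R_1=M_n(M_N(R))$ and $X=X(x\otimes1)\in B\otimes R_1$. Then $X$ commutes with $\rho(B')$, and $p(X)=f(x)\otimes1=0$. So $\rho$ extends to an algebra map $\rho_1:B\to B\otimes R_1$ with $\rho_1(x)=X$. It is triangular, since $X\in x\otimes\mathbf a+B'\otimes R_1$.

Let $b=\sum_{j<n}b_jx^j$ be nonzero, and assume $\rho_1(b)=b\otimes\gamma$. By Lemma \ref{lem:cyclic}(2), the upper left $N\times N$ block of $\rho_1(b)$ is
\[\sum_j\rho(b_j)\alpha^j\in C'\subset B'\otimes M_N(R).\]
It is nonzero, by Lemma \ref{lem:cyclic}(3) and the injectivity of $\rho$. It also equals $b\otimes\gamma_{00}$, where $\gamma_{00}$ is the corresponding block of $\gamma$, and this forces $b\in B'$. Now $\rho_1(b)$ is the scalar matrix $\rho(b)$. Any diagonal entry shows that $\rho(b)\in b\otimes R$, so $b\in k$.
\end{proof}

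\subsection{Proof of Theorem \ref{thm:tower}}
We use a universal bialgebra in the manner of Manin \cite{Ma} and Tambara \cite{Ta}. Fix an ergodic triangular map $\rho:B\to B\otimes R$.

Given positive integers $w_1,\dots,w_r$, put $|\nu|=\sum\nu_iw_i$, and let $F_mB$ be the span of the basis monomials $x^\nu$ with $|\nu|\le m$. It is finite-dimensional. Put $E_i=B_{i-1}\cap F_{w_i-1}B$. Choose the $w_i$ successively, so large that the coefficients of $f_i$ lie in $E_i$ and
\[\rho(x_i)\in x_i\otimes a_i+E_i\otimes R.\]
The relation $f_i=0$ rewrites $x_i^{n_i}$ in terms of monomials of smaller weight, so $F$ is an algebra filtration.

Call an algebra map $\sigma:B\to B\otimes T$ \emph{admissible} if $\sigma(x_i)\in x_i\otimes t_i+E_i\otimes T$ for some invertible $t_i\in T$. Such a map satisfies $\sigma(B_i)\subset B_i\otimes T$ and
\begin{equation}\label{eq:triang}
\sigma(x^\nu)\in x^\nu\otimes t_1^{\nu_1}\cdots t_r^{\nu_r}+F_{|\nu|-1}B\otimes T.
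\end{equation}
In particular $\sigma(E_i)\subset E_i\otimes T$. Hence if $\sigma$ and $\sigma'$ are admissible, so is $(\sigma\otimes\id)\sigma'$. The identity of $B$ and the map $\rho$ are admissible.

There is a universal admissible map $\delta:B\to B\otimes H$, given by
\[\delta(x_i)=x_i\otimes g_i+\sum_{x^\nu\in E_i}x^\nu\otimes h_{i,\nu}.\]
Here $H$ is generated by the $g_i^{\pm1}$ and the $h_{i,\nu}$. Its relations are obtained by substituting the $\delta(x_i)$ into the defining relations of $B$, including commutativity, and taking coefficients in the monomial basis. Thus $H$ is finitely presented. The universal property, applied to $(\delta\otimes\id)\delta$ and to the identity, makes $H$ a bialgebra and $\delta$ a coaction, and the $g_i$ are group-like.

For $w=\max w_i$, the algebra $H$ is generated by the matrix coefficients of the comodule $U=F_wB\oplus\bigoplus_ikg_i^{-1}$. So every simple comodule is a composition factor of a tensor power of $U$. By \eqref{eq:triang}, it is one-dimensional and corresponds to a product of the $g_i^{\pm1}$. Thus $H$ is a pointed bialgebra whose group-like elements are invertible. Such a bialgebra is a Hopf algebra with bijective antipode \cite[5.2.10, 5.2.11]{Mo}.

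The ergodic map $\rho$ factors through $\delta$, so $\delta$ is ergodic. Proposition \ref{prop:free} completes the proof. \qed

\section{Framed bimodules and complete intersections}\label{sec:framed}

In this section we give up pointedness in order to reach further examples. The field $k$ is assumed to be algebraically closed.

\subsection{A flatness criterion}
The following replaces Proposition \ref{prop:free}. The use of Fitting ideals is due to Skryabin \cite{Sk}.

\begin{prop}\label{prop:simple}
Let $K$ be a Hopf algebra and let $B$ be an affine algebra that is a locally finite left $K$-module algebra. If the only $K$-stable ideals are $0$ and $B$, then $B$ is a quantum homogeneous space of the finite dual $H=K^\circ$.
\end{prop}

\begin{proof}
The algebra $B$ is a right $H$-comodule algebra with no costable ideals other than $0$ and $B$, so every $\iota_\chi$ is injective. By restriction to the finite-dimensional subcoalgebras of $K$, the algebra maps $\pi:H\to R$ with $\dim R<\infty$ separate the points of $H$.

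Let $N\neq0$ be an object of $\MM^H_B$ that is finitely generated over $B$. We show that $N$ is locally free. View $B\otimes H$ as a left $B$-module through $\delta$. It is free on $1\otimes H$, because $b\otimes h\mapsto b_{(0)}\otimes b_{(1)}h$ is bijective. So the right $B\otimes H$-linear map
\[N\otimes_B(B\otimes H)\longrightarrow N\otimes H,\qquad n\otimes\xi\longmapsto(n_{(0)}\otimes n_{(1)})\xi,\]
identifies with $n\otimes h\mapsto n_{(0)}\otimes n_{(1)}h$, and is bijective.

Choose a character $\chi$ for which $r=\dim N/N\ker\chi$ is maximal. Base change along $\chi\otimes\pi$ gives $N\otimes_BR\simeq R^r$, where $B$ acts on $R$ through $\pi\iota_\chi$. At each maximal ideal $\mm$, the module $N_\mm$ has a presentation with $r$ generators. The entries of its matrix generate $J_\mm$, where $J$ is the Fitting ideal $\mathrm{Fit}_{r-1}(N)$. Hence
\[\dim(N\otimes_BR_\mm)\le r\dim R_\mm,\]
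with equality only if $JR_\mm=0$. Summing over $\mm$, we see that equality always holds. So $\pi\iota_\chi(J)=0$ for all $\pi$, and $J=0$. Thus $N$ is locally free of rank $r$.

Every object of $\MM_B^H$ is a directed union of such objects, hence flat. Applying this to $H$ and $H/B$ shows that $H$ is a faithfully flat right $B$-module. As $B$ is commutative, it is also an $H^{\rm op}$-comodule algebra, and the same argument handles the left side.
\end{proof}

\subsection{From bimodules to Hopf algebras}
A \emph{framed bimodule} over an algebra $A$ is a pair $(M,V)$, where $M$ is an $A$-bimodule and $V\subset M$ is a finite-dimensional subspace such that both action maps $A\otimes V\to M$ and $V\otimes A\to M$ are bijective. With bimodule maps preserving the subspaces and with $\otimes_A$, these form a monoidal category $\FF(A)$.

The bimodule $M^\vee$ of right $A$-linear maps $M\to A$ is free on $V^*$ as a left module. If it is also free on $V^*$ as a right module, then $(M^\vee,V^*)$ is a dual of $(M,V)$ in $\FF(A)$, with the usual evaluation and coevaluation. The same remark applies on the other side.

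\begin{lemma}\label{lem:tannaka}
Let $\EE$ be a rigid monoidal subcategory of $\FF(A)$. There is a Hopf algebra $K$, spanned by symbols $[\xi,v]$ with $(M,V)\in\EE$, $\xi\in V^*$ and $v\in V$, for which $A$ is a module algebra via
\[[\xi,v]\cdot a=(\id\otimes\xi)(va),\qquad\text{where } va\in M=A\otimes V.\]
An ideal $I$ is $K$-stable if and only if $VI\subset IV$ for all $(M,V)\in\EE$.
\end{lemma}

\begin{proof}
Let $K$ be the coend of the monoidal functor $(M,V)\mapsto V$, with
\[[\xi,v][\xi',v']=[\xi\otimes\xi',v\otimes v'],\qquad\Delta[\xi,v]=\sum_i[v_i^*,v]\otimes[\xi,v_i]\]
for dual bases $(v_i)$ and $(v_i^*)$. Since $\EE$ has duals on both sides, $K$ is a Hopf algebra with bijective antipode, by Tannaka reconstruction \cite{JS}. The action is well defined because morphisms are bimodule maps. Computing $(v\otimes v')a$ in $M\otimes_AM'$ gives the module axiom, and the identity $v(ab)=(va)b$ gives compatibility with the product of $A$. The last assertion is immediate from the formula.
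\end{proof}

\subsection{Complete intersections}
We use the theorem of Herzog, Ulrich and Backelin \cite[\S1]{HUB}: if $G$ is a nonzero form of degree $e\ge1$ in a polynomial ring, there are square matrices $\phi_1,\dots,\phi_e$ of linear forms with $\phi_1\cdots\phi_e=G\cdot I$. The next lemma is their construction of Ulrich modules, with the support recorded.

\begin{lemma}\label{lem:ulrich}
Let $G_1,\dots,G_s$ be a regular sequence of forms in a polynomial ring in $l$ variables. There is a finitely generated graded Cohen--Macaulay module, killed by the $G_j$, whose support is their whole zero set and whose Hilbert series is a positive multiple of $(1-T)^{s-l}$.
\end{lemma}

\begin{proof}
For $s=0$ take the ring itself. Let $U$ be such a module for $G_1,\dots,G_{s-1}$. Then $G_s$ is a nonzero divisor on $U$. Write $G_s\cdot I=\phi_1\cdots\phi_e$ with matrices of size $N$. The product is unchanged by cyclic permutation of the factors. So each $\phi_i:U^N(-1)\to U^N$ is injective and its cokernel is killed by $G_s$. This cokernel is Cohen--Macaulay and has a Hilbert series of the required form. The module $U^N/G_sU^N$ is filtered by shifts of these cokernels, so their direct sum has the required support.
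\end{proof}

\begin{theorem}\label{thm:ci}
Let $f_1,\dots,f_c$ be forms of positive degree in $P=k[z,t_1,\dots,t_m]$ such that $f_1,\dots,f_c,z$ is a regular sequence. If $B=P/(f_1,\dots,f_c,z-1)$ is reduced, then it is a quantum homogeneous space.
\end{theorem}

\begin{proof}
Let $\EE$ consist of the framed $P$-bimodules $(M,M_0)$ in which $M$ is graded, $M_0$ is its component of degree zero, and $z$ and the $f_i$ act centrally. It is a monoidal subcategory of $\FF(P)$.

We check that it is rigid. For $M\in\EE$, the image of $P\otimes P$ in the endomorphisms of $M$ is finite over each copy of $P$. The dual $M^\vee$ is a finitely generated module over this image, and is free over one copy of $P$. It is therefore maximal Cohen--Macaulay, hence graded free, over the other copy. Its Hilbert series shows that it has a basis in degree zero on that side too. The elements $z$ and $f_i$ act centrally on it, so $M^\vee\in\EE$. The other dual is treated in the same way.

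The Hopf algebra $K$ of Lemma \ref{lem:tannaka} preserves the grading of $P$ and leaves $z$ and the $f_i$ invariant. It thus acts locally finitely on $B$. Let $I\neq B$ be a stable ideal and let $p$ be a point of its zero set. We show that $I$ vanishes at an arbitrary point $p'$ of $B$. This gives $I=0$, and Proposition \ref{prop:simple} then applies.

Choose linear forms $y_1,\dots,y_{m-c}$ that complete $f_1,\dots,f_c,z$ to a homogeneous system of parameters, and put $\lambda_j=y_j(p)-y_j(p')$. Consider the $m+1$ forms
\[f_i\otimes1-1\otimes f_i,\qquad z\otimes1-1\otimes z,\qquad y_j\otimes1-1\otimes(y_j+\lambda_jz)\]
in $P\otimes P$. They vanish at $(p,p')$. The quotient by them is finite over each copy of $P$, so they form a regular sequence. The module $M$ given by Lemma \ref{lem:ulrich} is maximal Cohen--Macaulay over each copy of $P$, hence free, and its Hilbert series shows that it is generated in degree zero on each side. So $M\in\EE$.

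The $B$-bimodule $\overline M=B\otimes_PM$ has $(p,p')$ in its support, and stability of $I$ gives $\overline MI\subset I\overline M$. Hence the fibre of $\overline M$ at $(p,p')$ is nonzero and is killed by $I$ acting on the right. So $I$ vanishes at $p'$.
\end{proof}

\subsection{Finite-dimensional algebras}
In dimension zero, the condition of Theorem \ref{thm:gor} is the only one.

\begin{theorem}\label{thm:zero}
Assume that $k$ is uncountable. A nonzero finite-dimensional commutative algebra $B$ is a quantum homogeneous space if and only if it is Gorenstein.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm:gor}. Assume that $B$ is Gorenstein, so that $B^*\simeq B$, and put $n=\dim_kB$. For the free bimodule $M=B\otimes B$ we have $M^\vee\simeq B\otimes B^*\simeq M$. Fix such an isomorphism.

The ordered right bases and the ordered left bases of $M$ form nonempty Zariski open subsets $\Omega_r$ and $\Omega_l$ of $M^n$. Taking the dual basis defines an isomorphism of varieties $\theta:\Omega_r\to\Omega_l$, which is a birational self-map of $M^n$. As $k$ is uncountable, there is a point $v$ such that $\theta^j(v)$ is defined and lies in $\Omega_l\cap\Omega_r$ for every $j\in\mathbb Z$. Let $V_j$ be the span of $\theta^j(v)$.

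Then $(M,V_{j+1})$ and $(M,V_j)$ form a dual pair in $\FF(B)$ for every $j$. Their tensor products therefore form a rigid subcategory, and Lemma \ref{lem:tannaka} gives a Hopf algebra acting on $B$. A stable ideal $I$ satisfies $MI\subset IM$, that is, $B\otimes I\subset I\otimes B$. So $I$ is $0$ or $B$, and Proposition \ref{prop:simple} applies.
\end{proof}

\section{Examples: decomposable and monomial curves}\label{sec:ex}

In this section we specialize the preceding results to two families of curves.

\subsection{The curves $g(x)=f(y)$}
As in \cite{BT}, let $k$ be algebraically closed of characteristic zero. Let $g$ and $f$ be polynomials without constant term, of degrees $n\geq2$ and $m\geq2$, and put $B=k[x,y]/(g(x)-f(y))$.

Let $A(x,a,g)$ be the algebra generated by $x$ and $a^{\pm1}$, with the relations expressing that
\[g(ta+x)=g(t)a^n+g(x)\]
for a central indeterminate $t$. The algebra $A(g,f)$ of Brown and Tabiri is the quotient of $A(x,a,g)\otimes A(y,b,f)$ by the relations $g(x)=f(y)$ and $a^n=b^m$. It is a pointed Hopf algebra, in which $a$ and $b$ are group-like and
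\[\Delta(x)=1\otimes x+x\otimes a,\qquad\Delta(y)=1\otimes y+y\otimes b.\]
The following statement proves their conjecture.

\begin{theorem}\label{thm:bt}
For all $g$ and $f$ as above, the natural map $B\to A(g,f)$ is injective, and $A(g,f)$ is free as a left and as a right $B$-module.
\end{theorem}

\begin{proof}
The formulas for $\Delta(x)$ and $\Delta(y)$ define a coaction of $A(g,f)$ on $B$, and the natural map is $\iota_\chi$ for the origin $\chi$. By Proposition \ref{prop:free}, it suffices to show that this coaction is ergodic.

Let $C=k[c]$. Apply Lemma \ref{lem:cyclic} to the monic multiples of $g(t)-c$ and $g(t)$. We get $C'$, $\alpha$ and $X(t)=t\mathbf a+X_0$ with $g(X(t))=g(t)+c$. In particular $g(X_0)=c$. As $\mathbf a^n=1$, the assignment $x\mapsto X_0$, $a\mapsto\mathbf a$ is a representation of $A(x,a,g)$ in $M_n(C')$. Do the same for $f$, obtaining $C''$ and $\beta$. Together these give an algebra map
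\[A(g,f)\longrightarrow R=M_n(C')\otimes_CM_m(C''),\]
and hence a map $\rho:B\to B\otimes R$. It is enough to show that $\rho$ is ergodic.

Put $s=g(x)=f(y)\in B$, so that $\rho(s)=s\otimes1+1\otimes c$. A nonzero $u\in B$ is uniquely written as $\sum u_{ij}(s)x^iy^j$ with $i<n$ and $j<m$. With $D=C'\otimes_CC''$, the upper left entry of $\rho(u)$ is
\[\sum_{i,j}u_{ij}(s+c)\alpha^i\beta^j\in k[s]\otimes D.\]
It is nonzero, since the $\alpha^i\beta^j$ belong to a basis of $D$ over $C$. If $\rho(u)=u\otimes\gamma$, this entry equals $u\otimes\gamma_{00}$, so $u\in k[s]$. Then $u(s+c)=u(s)\gamma_{00}$ in $D[s]$. The leading coefficients give $\gamma_{00}=1$, and $u(s+c)=u(s)$ forces $u\in k$.
\end{proof}

\subsection{Monomial space curves}
Recall that a numerical semigroup $\Gamma$ is \emph{symmetric} if there is an integer $\gamma$ such that, for each $i\in\mathbb Z$, exactly one of $i$ and $\gamma-i$ lies in $\Gamma$.

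\begin{cor}
Let $\Gamma$ be a numerical semigroup with three minimal generators. The algebra $k[\Gamma]$ is a quantum homogeneous space if and only if $\Gamma$ is symmetric. In particular $k[t^3,t^4,t^5]$ is not a quantum homogeneous space of any Hopf algebra.
\end{cor}

\begin{proof}
By Kunz \cite{Ku}, the algebra $k[\Gamma]$ is Gorenstein if and only if $\Gamma$ is symmetric. So Theorem \ref{thm:gor} gives necessity.

If $\Gamma$ is symmetric, then by Herzog \cite{He} it has generators $dp,dq,e$ with $\gcd(p,q)=\gcd(d,e)=1$ and $e=ip+jq$ for some $i,j\geq0$. Then
\[k[\Gamma]\simeq k[u,v,w]/(v^p-u^q,\ w^d-u^iv^j)\]
is a monic tower, and Theorem \ref{thm:tower} applies.
\end{proof}

\subsection{Comparison with braided Hopf algebras}
A Hopf algebra in the category of comodules over a cosemisimple coquasitriangular Hopf algebra is a coideal subalgebra of its bosonization. By \cite[Theorem 3.5]{BN}, its global dimension equals the projective dimension of its trivial module. This equality fails for every singular reduced hypersurface over an algebraically closed field, viewed as a quantum homogeneous space through Theorem \ref{thm:tower} with a smooth base point. The proof of Theorem \ref{thm:gor} shows what survives in the commutative case: the base point need not detect the global dimension, but it always detects the injective dimension.

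\begin{thebibliography}{99}

\bibitem{BN} J.~Bichon and T.~H.~E. Nguyen, Cohomological dimension of braided Hopf algebras, arXiv:2410.16768.

\bibitem{BT} K.~A. Brown and A.~A. Tabiri, Plane curves which are quantum homogeneous spaces, \emph{Algebr. Represent. Theory} 25 (2022).

\bibitem{BZ} K.~A. Brown and J.~J. Zhang, Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras, \emph{J. Algebra} 320 (2008), 1814--1850.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{GK} V.~Ginzburg and S.~Kumar, Cohomology of quantum groups at roots of unity, \emph{Duke Math. J.} 69 (1993), 179--198.

\bibitem{GZ} K.~R. Goodearl and J.~J. Zhang, Noetherian Hopf algebra domains of Gelfand--Kirillov dimension two, \emph{J. Algebra} 324 (2010), 3131--3168.

\bibitem{He} J.~Herzog, Generators and relations of abelian semigroups and semigroup rings, \emph{Manuscripta Math.} 3 (1970), 175--193.

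\bibitem{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, Linear maximal Cohen--Macaulay modules over strict complete intersections, \emph{J. Pure Appl. Algebra} 71 (1991), 187--202.

\bibitem{JS} A.~Joyal and R.~Street, An introduction to Tannaka duality and quantum groups, in \emph{Category theory (Como, 1990)}, Lecture Notes in Math. 1488, Springer, 1991, 413--492.

\bibitem{Kr} U.~Kr\"ahmer, On the Hochschild (co)homology of quantum homogeneous spaces, \emph{Israel J. Math.} 189 (2012), 237--266.

\bibitem{KT} U.~Kr\"ahmer and A.~A. Tabiri, The nodal cubic is a quantum homogeneous space, \emph{Algebr. Represent. Theory} 20 (2017), 655--658.

\bibitem{Ku} E.~Kunz, The value-semigroup of a one-dimensional Gorenstein ring, \emph{Proc. Amer. Math. Soc.} 25 (1970), 748--751.

\bibitem{LW} L.-Y. Liu and Q.-S. Wu, Rigid dualizing complexes over quantum homogeneous spaces, \emph{J. Algebra} 353 (2012), 121--141.

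\bibitem{Ma} Yu.~I. Manin, \emph{Quantum groups and noncommutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{Mas} A.~Masuoka, On Hopf algebras with cocommutative coradicals, \emph{J. Algebra} 144 (1991), 451--466.

\bibitem{Mo} S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, American Mathematical Society, 1993.

\bibitem{Ra} D.~E. Radford, Pointed Hopf algebras are free over Hopf subalgebras, \emph{J. Algebra} 45 (1977), 266--273.

\bibitem{Sk} S.~Skryabin, Projectivity and freeness over comodule algebras, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2597--2623.

\bibitem{Ta} D.~Tambara, The coendomorphism bialgebra of an algebra, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 37 (1990), 425--456.

\bibitem{WZ} Q.-S. Wu and J.~J. Zhang, Noetherian PI Hopf algebras are Gorenstein, \emph{Trans. Amer. Math. Soc.} 355 (2003), 1043--1066.

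\end{thebibliography}

\end{document}
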